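\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hp}{\mathbb{R}^2_+}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Mp}{\mathcal{M}^+}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\begin{center}{\bf\Large Optimal global integrability and weak Harnack estimates for the singular $p$-Laplacian in the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

{\small \noindent{\bf Abstract}. We find the optimal exponents in the global weak Harnack inequality for the $p$-Laplacian in smooth plane domains, for every $1<p<2$. For nonnegative supersolutions, the $L^t$-norms of $u/d$ and $\nabla u$ are controlled by $\inf u/d$ exactly when $t<p-\sqrt{p^2-3p+3}$, which is the range allowed by the $p$-harmonic Poisson kernel. We deduce that the Morel-Oswald form of the Hopf lemma holds in the plane if and only if $p\le2$. We also show that for Pucci's operators the Poisson kernel never gives the optimal exponent, in any dimension.}

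\section{Introduction and Main Results}

How large can a nonnegative supersolution of a nonlinear elliptic equation be near the boundary? In particular, is a solution with a single boundary pole the worst case? These are the questions studied here.

Let $u>0$ be superharmonic in a bounded smooth domain $\Omega\subset\R^n$, and let $d$ be the distance to $\partial\Omega$. The Hopf lemma says that $\inf u/d>0$, and a theorem of Armitage \cite{Ar} says that $u\in L^\gamma(\Omega)$ for $\gamma<n/(n-1)$. Sirakov \cite{S2} joined these facts in the inequality
\begin{equation}\label{lin}
\|u/d\|_{L^t(\Omega)}+\|\nabla u\|_{L^t(\Omega)}+\|u\|_{L^\gamma(\Omega)}\le C\inf_\Omega \frac ud,\qquad t<1,\quad \gamma<\frac n{n-1},
\end{equation}
which he proved, with a right-hand side, for linear operators in divergence form. These are precisely the ranges in which the norms of the Poisson kernel are finite. See \cite{RSS}, \cite{SS} for later developments of the linear theory.

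For nonlinear equations the published results of this kind involve a small exponent. We refer to \cite{S1} for $u/d$ and fully nonlinear operators, to Lindqvist \cite{L} and Kilpel\"ainen and Koskela \cite{KK} for the global integrability of $p$-superharmonic functions and their gradients, and to Braga and Moreira \cite{BM} for the inhomogeneous Hopf lemma. These equations also have a Poisson kernel, by which we mean a positive homogeneous solution in a half-space that vanishes on the boundary away from its pole. The kernel gives an upper bound for the exponents. Without superposition, however, many small poles may well be worse than one. For instance, when $p\ne2$ the boundary of a half-plane is a finite union of sets of $p$-harmonic measure zero \cite{LMW}.

We prove that {\it one pole is the worst case for the $p$-Laplacian in the plane, in the whole singular range $1<p<2$}. We also prove that this fails for Pucci's operators, however close they are to the Laplacian.\medskip

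Let $\Omega\subset\R^2$ be a bounded $C^{1,1}$-domain and $1<p<2$. We consider
\begin{equation}\label{first}
-\Delta_pu=-\dv(|\nabla u|^{p-2}\nabla u)\ge -f,\qquad u\ge0\quad\mbox{in }\Omega,
\end{equation}
where $0\le f\in L^q(\Omega)$ and $q>2$. Constants $C,c>0$ may depend on $p$, $q$, $\Omega$ and the exponents in the statements. All infima are essential infima.

\begin{defi} A function $u:\Omega\to[0,\infty]$ is a solution of \eqref{first} if every truncation $\min\{u,l\}$, $l>0$, is in $W^{1,p}_{\rm loc}(\Omega)$ and satisfies \eqref{first} weakly. We write $\nabla u=\lim_{l\to\infty}\nabla\min\{u,l\}$.
\end{defi}
This includes all nonnegative $p$-superharmonic functions. Set
\begin{equation}\label{defs}
s=p-\sqrt{p^2-3p+3}\in(0,1),\qquad \beta=\frac2s-1 .
\end{equation}
The Poisson kernel $\Psi$ of $\Delta_p$ in $\hp=\{z=(x,y):y>0\}$ is homogeneous of degree $-\beta$; see Aronsson \cite{Aro}, and \cite{LV}. The main theorem is the following.

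\begin{thm}\label{main} Let $u$ be a solution of \eqref{first}. Then
\begin{equation}\label{ineq1}
\Big\|\frac ud\Big\|_{L^t(\Omega)}+\|\nabla u\|_{L^t(\Omega)}+\|u\|_{L^\gamma(\Omega)}\le C\Big(\inf_\Omega\frac ud+\|f\|_{L^q(\Omega)}^{1/(p-1)}\Big)
\end{equation}
whenever
$$0<t<s,\qquad 0<\gamma<2/\beta .$$
In every $\Omega$ there is a positive $p$-harmonic function for which all three norms are infinite when $t=s$ and $\gamma=2/\beta$.
\end{thm}

As $p\to2$ we recover the ranges in \eqref{lin}. The closest sharp results we know concern the $p$-harmonic measure of one short arc, and are due to Lundstr\"om and Vasilis \cite{LV} and Llorente \cite{Ll}. For positive $p$-harmonic functions they give $u\le Cd^{-\beta}$, up to a logarithm. This yields $t<s/2$ and $\gamma<1/\beta$, one half of the ranges in Theorem \ref{main}.

Theorem \ref{main} rests on an estimate in the half-plane which holds at the critical exponent itself. Let $e_2=(0,1)$.

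\begin{thm}\label{half} If $u>0$ is $p$-harmonic in $\hp$, then
\begin{equation}\label{means}
\int_{-1}^1u(x,y)^s\,dx\le C(p)\,y^{s-1}u(e_2)^s,\qquad 0<y<1.
\end{equation}
If $u\ge0$ is $p$-superharmonic in $\hp$, then
\begin{equation}\label{strip}
\int_{(-1,1)\times(r,2r)}\Big(\frac uy\Big)^s\le C(p)\inf_{B_{1/4}(e_2)}u^s,\qquad 0<r<\frac14 .
\end{equation}
\end{thm}
For $u=\Psi$ the two sides of each inequality are comparable.

It turns out that $s>p-1$, so the flux $|\nabla u|^{p-1}$ is integrable up to the boundary. This leads to a nonlinear version of the inequality of Morel and Oswald (for $p=2$ see \cite[Lemma 3.2]{BC} and \cite{SS}).

\begin{cor}\label{mo} Let $1<p<2$, let $u\ge0$ be $p$-superharmonic in $\Omega$, and let $\mu=-\Delta_pu$ be its Riesz measure. Then
$$
u(z)\ge c\,\Big(\int_\Omega d\;\mathrm{d}\mu\Big)^{1/(p-1)}d(z),\qquad z\in\Omega.
$$
For $p>2$ this inequality is false in every $\Omega$.
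\end{cor}

We now turn to the fully nonlinear setting of \cite{S1}, in any dimension $n\ge2$. Let $F(D^2u)$ be uniformly elliptic, positively $1$-homogeneous, and convex or concave. By \cite[Theorem 1]{ASS} it has a Poisson kernel $\Phi$ in $\R^n_+$, homogeneous of a unique degree $-\alpha<0$. Clearly $\Phi/x_n\in L^t(B_1^+)$ for all $t<n/(\alpha+1)$.

\begin{thm}\label{pucci} If $\alpha\ne n-1$, there are $0<t<n/(\alpha+1)$ and a positive $u\in C^2(B_2^+)$ such that
$$F(D^2u)\le0\quad\mbox{in }B_2^+,\qquad \int_{B_1^+}\Big(\frac u{x_n}\Big)^t=\infty .$$
\end{thm}
This applies to both Pucci operators whenever their ellipticity constants differ. Indeed, $x_n/|x|^n$ is then a strict sub- or supersolution, and the strong maximum principle and the Hopf lemma exclude $\alpha=n-1$.

Theorem \ref{pucci} does not identify the optimal exponent for $F$. We also leave open the optimal exponents for $\Delta_p$ when $p>2$ or $n\ge3$. Our proof uses both $p<2$ and $n=2$.\medskip

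The proof of Theorem \ref{half} has two ingredients. The first is a Schwarz-Pick lemma. It says that a certain scale invariant quantity $\sigma$, built from $y\nabla u/u$, never exceeds its value $1$ for $\Psi$. The second is a vector field $V$, involving second derivatives of $u$, such that $\dv V\ge c\,(u/y)^s(1-\sigma)^2$. The use of such fields is familiar from Liouville theorems \cite{GS}. Here the coefficients of $V$ depend on the direction of $\nabla u$, and are found from an ODE which makes the inequality exact on $\Psi$. We apply it to $u(x,y+r)$, for which $\sigma\le1/2$ when $y<r$, and \eqref{means} follows.

\section{Proofs}

We put
$$k=p-1,\qquad \eps=1-s,\qquad \delta=s-k,\qquad \omega=k/s .$$
By \eqref{defs} we have $k(3-2s)=s(2-s)$, hence
\begin{equation}\label{rel}
\omega=\frac{1+\eps}{1+2\eps},\quad \delta=\frac{s\eps}{1+2\eps},\quad 1-k=\eps+\delta=\frac{\eps(2+\eps)}{1+2\eps},\quad \beta=\frac{1+\eps}s .
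\end{equation}
In particular
\begin{equation}\label{order}
\omega(2+\eps)=2-\delta,\qquad k<s<2k,\qquad s<\frac2\beta<\frac{2k}{1-k}.
\end{equation}
The standard facts about $\Delta_p$ that we need are collected in the Appendix.

\subsection{Proof of Theorem \ref{main}, assuming Theorem \ref{half}}

By monotone convergence we may take $u$ bounded. Set
$$
\Lambda=\|f\|_{L^q(\Omega)}^{1/k},\qquad \mathcal N=\inf_\Omega\frac ud+\Lambda,\qquad S(r)=\int_{\{r<d<2r\}}\Big(\frac ud\Big)^s .
$$
By \eqref{order}, Propositions \ref{int} and \ref{hopf}, and a chain of discs, \eqref{ineq1} holds when the norms are taken over a compact subset of $\Omega$, even for $t=s$.

We claim that there is $C_1=C_1(p)$ with the following property. For each $\eta\in(0,1/4)$ there is $r_\eta>0$, independent of $u$ and $f$, such that for $r\le r_\eta$ and $\zeta\in\partial\Omega$
\begin{equation}\label{loc}
\int_{B_r(\zeta)\cap\{\eta r<d<2\eta r\}}\Big(\frac ud\Big)^s\le C_1\Big[\int_{B_{3r}(\zeta)\cap\{r<d<2r\}}\Big(\frac ud\Big)^s+r^2\Lambda^s\Big].
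\end{equation}
In the half-plane, with $f=0$ and $r=1$, this follows from \eqref{strip} dilated by $3/2$, with some constant $C_2(p)$. Take $C_1=C_2+1$, and suppose that \eqref{loc} fails for some $u_j,f_j,\zeta_j$ and $r_j\to0$. After a rigid motion, a dilation and a multiplication by a constant, we can assume that $\zeta_j=0$, that the radius is $1$, and that the bracket equals $1$. (It vanishes only if $u_j\equiv0$.) The new domains converge to $\hp$, their distance functions converge locally uniformly to $y$, and the new right-hand sides have $L^q$-norm at most $r_j^{1-2/q}$.

By Proposition \ref{int}, $u_j$ is bounded in $L^{\gamma_0}_{\rm loc}(\hp)$ for some $\gamma_0>s$. By Proposition \ref{comp}, for fixed $l$ a subsequence of $\min\{u_j,l\}$ converges a.e.\ to a $p$-superharmonic function in $\hp$. Along it the upper limit of the left-hand side of \eqref{loc} is at most $C_2+C(\eta)l^{s-\gamma_0}$. For large $l$ this is a contradiction, and the claim follows.

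We sum \eqref{loc} over a maximal $r/4$-separated subset of $\partial\Omega$, which has at most $C/r$ points. After decreasing $r_\eta$ we get
$$S(\eta r)\le C_0\,(S(r)+\Lambda^s),\qquad r\le r_\eta,$$
where $C_0\ge1$ does not depend on $\eta$. Given $\kappa>0$, choose $\eta$ with $2C_0\le\eta^{-\kappa}$ and iterate, starting from $r\in[\eta r_\eta,r_\eta]$. This gives
\begin{equation}\label{layer}
S(r)\le C_\kappa\, r^{-\kappa}\mathcal N^s\qquad\mbox{for all } r>0 .
\end{equation}

Cover $\{r\le d<2r\}$ by at most $C/r$ discs $B_i$ of radius $r/8$, centered in this set and with bounded overlap. Let $m_i=r^{-1}\inf_{B_i}u+\Lambda$. By \eqref{layer}, $\sum r^2m_i^s\le C_\kappa r^{-\kappa}\mathcal N^s$. For $t<s$, Proposition \ref{int} and the H\"older inequality give
$$
\int_{\{r\le d<2r\}}\Big(\frac ud\Big)^t+|\nabla u|^t\le C\sum r^2m_i^t\le C_\kappa\, r^{1-(1+\kappa)t/s}\mathcal N^t .
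$$
For $s\le\gamma<2/\beta$ we have
$$
\int_{\{r\le d<2r\}}u^\gamma\le Cr^{2+\gamma}\Big(\sum m_i^s\Big)^{\gamma/s}\le C_\kappa\, r^{2-\beta\gamma-\kappa\gamma/s}\mathcal N^\gamma .
$$
For small $\kappa$ both powers of $r$ are positive. Summing over dyadic $r$ we obtain \eqref{ineq1}.

For the last statement, move $\Omega$ so that $\Omega\subset\hp$ and $0\in\partial\Omega$. Then $\Omega$ contains a truncated cone with vertex $0$ and axis $e_2$. In it $\Psi\ge c|z|^{-\beta}$, while $\Psi/d$ and $|\nabla\Psi|$ are at least $c|z|^{-2/s}$. So the three norms of $\Psi$ are infinite at the endpoints.\hfill$\Box$

\subsection{Proof of Theorem \ref{half}}

Let $u>0$ be $p$-harmonic and nonconstant in $\hp$. Its critical points are isolated, and away from them $u$ is analytic. There we write
$$
\nabla u=\rho\nu,\qquad \rho>0,\qquad \nu=(-\sin\vp,\cos\vp),\qquad \tau=(-\cos\vp,-\sin\vp),
$$
so that $e_2=\cos\vp\,\nu-\sin\vp\,\tau$. We use the following functions of $\vp$:
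$$
\theta=1-\cos\vp,\qquad \ell=1+\frac{\eps\theta}s=\frac{1-\eps\cos\vp}s,\qquad N=(2+\eps)\ell-1-\eps .
$$
Note that $1\le\ell\le\beta$ and $N\ge1$. Further, we set
$$
w=\frac uy,\qquad \lambda=\frac\rho w,\qquad \sigma=\frac\lambda\ell,\qquad X=y\,\partial_\nu\log\rho,\qquad Y=y\,\partial_\tau\log\rho .
$$
The equation reads $ku_{\nu\nu}+u_{\tau\tau}=0$. Together with $u_{\nu\tau}=u_{\tau\nu}$ it gives
\begin{equation}\label{calc}
y\nabla\vp=Y\nu-kX\tau,\qquad y\,\dv\nu=-kX,\qquad y\,\dv\tau=-Y .
\end{equation}
Also $y\nabla\log w=\lambda\nu-e_2$. Let $J=kX\nu+Y\tau$. Then $J/y$ is $\nabla\vp$ rotated by a right angle, so
\begin{equation}\label{divJ}
\dv(J/y)=0,\qquad J\cdot\nabla\vp=0 .
\end{equation}
This is the known equation for $\log|\nabla u|$ in the plane, cf.\ \cite{AL}.\medskip

We recall the hodograph construction of $\Psi$. For $\xi=\rho\nu$ with $0<\vp<2\pi$, let $\psi(\xi)=-\frac2s\rho^{1-s/2}\sin\frac\vp2$. Since $k(3-2s)=s(2-s)$, it solves $\rho^2\psi_{\rho\rho}+k(\rho\psi_\rho+\psi_{\vp\vp})=0$. Its gradient is
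$$
z=\frac{\rho^{-s/2}}s\Big((1+\eps\theta)\cos\frac\vp2,\ (s+\eps\theta)\sin\frac\vp2\Big).
$$
The polar angle of $z$ increases from $0$ to $\pi$ with positive derivative in $\vp$, so $\xi\mapsto z$ is a diffeomorphism onto $\hp$. The Legendre transform
\begin{equation}\label{Psi}
\Psi(z)=\xi\cdot z-\psi(\xi)=\rho^{(1+\eps)/2}\sin\frac\vp2
\end{equation}
has $\nabla\Psi=\xi$ and $D^2\Psi=(D^2\psi)^{-1}$, hence is $p$-harmonic. It is positive, homogeneous of degree $-\beta$, and vanishes on $\partial\hp\setminus\{0\}$.

For $u=\Psi$ the angle $\vp$ is constant on rays and takes all values in $(0,2\pi)$, and $\lambda=\ell$. Applying $y\partial_\nu$ and $y\partial_\tau$ to the logarithm of \eqref{Psi} we get
$$(1+\eps)X+\frac{\sin\vp}\theta\,Y=2\ell,\qquad (1+\eps)Y=\frac{\sin\vp}\theta\,kX .$$
By \eqref{rel}, $(1+\eps)^2\theta/k+2-\theta=2N$. So for $\Psi$ we have $(X,Y)=(X_0,Y_0)$, where
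\begin{equation}\label{X0}
kX_0=\frac{(1+\eps)\ell\theta}N,\qquad Y_0=\frac{\ell\sin\vp}N,\qquad kX_0^2+Y_0^2=\frac{2\ell^2\theta}N .
\end{equation}

The next proposition reduces to the Schwarz-Pick lemma when $p=2$. Its proof uses the classical fact that two tangent solutions of an elliptic equation in the plane differ by a saddle.

\begin{prop}\label{pick} We have $y|\nabla u|\le\ell\,u$, that is, $\sigma\le1$.
\end{prop}

\noindent{\it Proof.} Suppose the open set $\{\sigma>1\}$ is not empty. If $\nu\equiv e_2$ in it, then by the equation and analyticity $u$ is an affine function of $y$ in $\hp$. Then $\lambda\le1$ because $u>0$, a contradiction. So there is a point $z_0=(x_0,y_0)$ at which $\sigma>1$ and $0<\vp<2\pi$.

On the ray where $\nabla\Psi$ has the direction $\nu(z_0)$, take the point $z_1$ of height $y_0/\sigma(z_0)$. Then $\nabla\log\Psi(z_1)=\nabla\log u(z_0)$, and $\zeta=z_0-z_1$ lies in $\hp$. In the half-plane $\Pi=\zeta+\hp$ the $p$-harmonic function
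$$v=\frac{u(z_0)}{\Psi(z_1)}\,\Psi(\cdot-\zeta)$$
has the same value and gradient as $u$ at $z_0$.

We show that $U=\{z\in\Pi:v>u\}$ is connected. Since $v$ vanishes on $\partial\Pi\setminus\{\zeta\}$ and at infinity, by comparison every component of $U$ has $\zeta$ in its closure. With $r=|z-\zeta|$ we have $r\partial_r\log(v/u)=-\beta+O(r)$. Hence a point of $U$ close to $\zeta$ stays in $U$ when it moves towards $\zeta$ along a ray. Any two such rays are joined in $U$ by a small circular arc, so $U$ is connected.

By analyticity $v-u$ does not vanish identically near $z_0$, where it solves a linear elliptic equation with analytic coefficients. Its first nonzero Taylor term has degree at least two, and is harmonic after a linear change of variables. So there are four short segments issuing from $z_0$ on which, in cyclic order, $v-u$ has alternating signs. Joining the two positive segments inside $U$ we obtain a Jordan curve in $U\cup\{z_0\}$, and one of the negative segments starts inside it. The interior of the curve lies in $\Pi$ and $v\ge u$ on the curve. This contradicts the comparison principle.\hfill$\Box$\medskip

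We come to the central step.

\begin{prop}\label{field} There is a smooth vector field $V$ on $\{\nabla u\ne0\}$ such that
\begin{equation}\label{Vineq}
|V|\le C(p)\,y\,w^s\Big(1+\frac{y^2|D^2u|}u\Big),\qquad \dv V\ge\frac\eps{15}\,w^s(1-\sigma)^2 .
\end{equation}
\end{prop}

\noindent{\it Proof. Step 1: an ODE.} Let
$$a=\frac{3\eps}{5(1-k)}=\frac35\Big(1-\frac s{2+\eps}\Big),\qquad b=\frac{(1+\eps)(2+\eps)}2\in(1,3).$$
In this step $\ell\in[1,\beta]$ is the independent variable. Define
$$
M=1-a\ell^k\Big(1-\frac\delta\eps(\ell-1)\Big),
$$
$$
E=2M-\ell M'=2-a\ell^k\Big[2-\delta-(1-k)\frac\delta\eps(\ell-1)\Big].
$$
On $[1,\beta]$ the last bracket decreases from $2-\delta$ to $(2+\eps)(1+3\eps)/(1+2\eps)^2\ge4/3$. Next, $k\beta=(1+\eps)^2/(1+2\eps)\le4/3$, so $k\log\beta\le k\beta/e<1/2$ and $a\ell^k\le\frac35\sqrt e<1$. Therefore
\begin{equation}\label{Ebound}
0<E\le 2-\frac43a\le\frac{6+2s}5<2 .
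\end{equation}
The equation
\begin{equation}\label{ode}
\mathcal Lh:=\ell h'+\Big(\frac{\eps\ell}{2(\ell-1)}+b-2\Big)h=E
\end{equation}
has exactly one bounded solution,
$$
h(\ell)=(\ell-1)^{-\eps/2}\,\ell^{2-b}\int_1^\ell(t-1)^{\eps/2}\,t^{b-3}E(t)\,dt .
$$
The quotient $h/(\ell-1)$ is smooth and positive on $[1,\beta]$, and the formula shows that $\mathcal L^{-1}$ preserves order. We have
$$
\mathcal L(\ell-1)=\Big(1+\frac\eps2\Big)\ell+(b-2)(\ell-1)\ge1+\frac\eps2 ,
$$
$$
\mathcal L\Big(1-\frac1\ell\Big)=\frac\eps2+b-2+\frac{3-b}\ell\ge\frac32\eps^2+\frac{s^2(2-\eps)}{2(1+\eps)}\ge\frac32\eps^2,
$$
where we used $\ell\le\beta$. Moreover $\frac{6\omega}{5\eps}(1+\frac\eps2)=\frac{3(2-\delta)}{5\eps}\ge\frac{6+3s}5$, because $\delta+s\eps\le2s$. Comparing with \eqref{Ebound} we conclude that
\begin{equation}\label{hbound}
h\le\frac{6\omega}{5\eps}(\ell-1)=\frac{6\omega\theta}{5s},\qquad h\le\frac4{3\eps^2}\Big(1-\frac1\ell\Big)=\frac{4\theta}{3\eps s\ell}.
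\end{equation}

{\it Step 2: the field.} Define three functions of $\vp$ by
$$
P=-\frac{M+h}{\ell^2},\qquad Q=\frac{\sin\vp\,(1+\eps\theta-a\ell^k+\ell P)}{(1+\eps)\,\ell\,\theta},\qquad g=\frac{Nh}{2\ell^3\theta}>0 .
$$
They are smooth and $2\pi$-periodic, since $h$ and the parenthesis in the numerator of $Q$ vanish at $\theta=0$. We set
\begin{equation}\label{defV}
V=y\,w^s\big[\,e_2-a\lambda^k\nu+\lambda\,(P\nu+Q\tau+gJ)\,\big].
\end{equation}
The bound for $|V|$ follows from $\lambda\le\beta$ and $\lambda|J|\le y^2|D^2u|/u$.

Using $\dv(\rho^k\nu)=0$ we find
\begin{align*}
\dv(yw^se_2)&=w^s(\eps+s\lambda\cos\vp),\\
\dv(yw^s\lambda^k\nu)&=\rho^k\,\partial_\nu(yw^\delta)=w^s\lambda^k\big((1-\delta)\cos\vp+\delta\lambda\big).
\end{align*}
For the other terms we use \eqref{calc}, \eqref{divJ} and
$$y\nabla\log(yw^s\lambda)=(1+\eps)e_2-\eps\lambda\nu+X\nu+Y\tau .$$
The result is
\begin{equation}\label{divV}
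\frac{\dv V}{w^s}=R(\lambda)+\lambda\Big\{g(kX^2+Y^2)+B_1X+B_2Y+k\eps g(\ell-\lambda)X\Big\},
\end{equation}
where
\begin{align*}
R(\lambda)&=\eps+\lambda\big[s\cos\vp+(1+\eps)(P\cos\vp-Q\sin\vp)\big]-\eps P\lambda^2\\
&\qquad-a\lambda^k\big((1-\delta)\cos\vp+\delta\lambda\big),\\
B_1&=(1-k)P-kQ_\vp+kg\big((2+\eps)\cos\vp-\eps\ell\big),\\
B_2&=P_\vp-(2+\eps)g\sin\vp .
\end{align*}

{\it Step 3: exactness on $\Psi$.} By \eqref{X0},
\begin{equation}\label{gX}
kgX_0=\frac{(1+\eps)h}{2\ell^2},\qquad gY_0=\frac{h\sin\vp}{2\ell^2\theta},\qquad \ell g(kX_0^2+Y_0^2)=h .
\end{equation}
We claim the following identities between functions of $\vp$:
\begin{equation}\label{three}
R(\ell)=h,\qquad B_2=-2gY_0,\qquad B_1=-2kgX_0 .
\end{equation}

For the first we insert $(1+\eps)\ell Q\sin\vp=(1+\cos\vp)(1+\eps\theta-a\ell^k+\ell P)$ into $R(\ell)$. The coefficient of $\ell P$ is $\eps\cos\vp-1-\eps\ell=-\ell$. The coefficient of $a\ell^k$ is $1-\delta(\ell-\cos\vp)=1-\frac\delta\eps(\ell-1)$. The remaining terms are $\eps+s\ell\cos\vp-(1+\cos\vp)(1+\eps\theta)=-1$. Hence $R(\ell)=-\ell^2P-M=h$.

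For the second, \eqref{ode} gives $\ell^3\,dP/d\ell=E-\ell h'+2h=\big(\frac{\eps\ell}{2(\ell-1)}+b\big)h$. We have $\ell_\vp=(\ell-1)\sin\vp/\theta$ and $\eps\ell+2b(\ell-1)=(2+\eps)N-2\ell$. Thus
$$P_\vp=\frac{h\sin\vp}{2\ell^3\theta}\big((2+\eps)N-2\ell\big)=(2+\eps)g\sin\vp-2gY_0 .$$

For the third we evaluate \eqref{divV} on $u=\Psi$. Then $\lambda=\ell$, and $J$ is a multiple of $(1+\eps)\theta\,\nu+\sin\vp\,\tau$. By the definition of $Q$,
$$\ell Q-\sin\vp=\frac{\sin\vp}{(1+\eps)\theta}\,(\cos\vp-a\ell^k+\ell P),$$
so $V$ is parallel to $J$. By \eqref{divJ}, $J$ is tangent to the rays $\{\vp=\mathrm{const}\}$. Thus $V$ points along the rays, and it is homogeneous of degree $1-s(\beta+1)=-1$. Such a field has zero divergence. Inserting \eqref{gX} and the first two identities in \eqref{divV} we get $2kgX_0^2+B_1X_0=0$. Since $X_0\ne0$ for $0<\vp<2\pi$, the third identity follows, at $\vp=0$ by continuity.\smallskip

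{\it Step 4: positivity.} We return to a general $u$, for which $0<\sigma\le1$ by Proposition \ref{pick}. By \eqref{three}, the minimum over $X,Y$ of the braces in \eqref{divV} is
$$
-g\Big[k\Big(X_0-\frac\eps2(\ell-\lambda)\Big)^2+Y_0^2\Big].
$$
With $\lambda=\sigma\ell$, $K=k\eps^2g\ell^3/4$ and \eqref{gX}, this gives
$$
\frac{\dv V}{w^s}\ge R(\sigma\ell)-\sigma R(\ell)+\frac{\eps(1+\eps)}2\,h\,\sigma(1-\sigma)-K\sigma(1-\sigma)^2 .
$$
The terms of $R$ which are linear in $\lambda$ cancel in $R(\sigma\ell)-\sigma R(\ell)$. Substituting $\eps\ell^2P=-\eps-\eps h+a\ell^k(1-k-\delta\ell)$ we obtain
\begin{equation}\label{reduced}
\frac{\dv V}{w^s}\ge(\eps-K\sigma)(1-\sigma)^2-\frac{\eps s}2\,h\,\sigma(1-\sigma)+a\ell^k\,T,
\end{equation}
$$
T=(1-k)\sigma(1-\sigma)-(\sigma^k-\sigma)\big[(1-\delta)\cos\vp+\delta\ell\sigma\big].
$$
The last bracket is at most $(1-\delta)\cos\vp+\delta\ell=1-\omega\theta$. Hence
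$$
T\ge(1-k)\,\omega\theta\,\sigma(1-\sigma)-(1-\omega\theta)Z,\qquad Z=\sigma^k-\sigma-(1-k)\sigma(1-\sigma).
$$
The inequalities $\sigma^{k-1}\ge1+(1-k)(1-\sigma)$ and $\sigma^k\le1-k(1-\sigma)$ show that $0\le Z\le(1-k)(1-\sigma)^2$. Also $1\le\ell^k\le1+k(\ell-1)\le1+\omega\theta$, so $\ell^k(1-\omega\theta)\le1$. Recalling that $a(1-k)=3\eps/5$, we get
$$
a\ell^k\,T\ge\frac{3\eps}5\,\omega\theta\,\sigma(1-\sigma)-\frac{3\eps}5(1-\sigma)^2 .
$$
Finally, \eqref{hbound} and \eqref{order} give
$$
\frac{\eps s}2\,h\le\frac{3\eps}5\,\omega\theta,\qquad K=\frac{k\eps^2Nh}{8\theta}\le\frac{\eps\omega N}{6\ell}\le\frac{\eps\omega(2+\eps)}6\le\frac\eps3 .
$$
So the right-hand side of \eqref{reduced} is at least $\eps(1-\frac13-\frac35)(1-\sigma)^2$, which is \eqref{Vineq}.\hfill$\Box$\bigskip

\noindent{\it Proof of \eqref{means}.} We may assume that $u$ is nonconstant and $u(e_2)=1$. Since $y|\nabla\log u|\le\beta$, we have $u\le C(1+|x|)^{2\beta}y^{-\beta}$ for $y\le3$. Hence
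$$I(y)=\int_\R u(x,y)^s\,e^{-|x|}\,dx$$
is finite and continuous, $I\le C$ on $[1,3]$, and $I(y')\ge cI(y)$ for $y\le y'\le2y$.

Fix $0<r<1$. Let $V$ and $\sigma$ now be associated with the function $u_r(x,y)=u(x,y+r)$. Proposition \ref{pick} for $u$ gives
\begin{equation}\label{gain}
\sigma\le\frac y{y+r}\le\frac12\qquad\mbox{for }0<y<r .
\end{equation}
By \eqref{cacc}, $V\in L^2_{\rm loc}(\hp)$. Since points have zero $W^{1,2}$-capacity, the lower bound for $\dv V$ holds in the sense of distributions across the critical points. By \eqref{Vineq}, \eqref{cacc} and $y|\nabla\log u_r|\le\beta$, the integral of $|V|$ over a Whitney square of $\hp$ is at most $C$ times that of $y^{1-s}u_r^s$.

We test with $e^{-|x|}\chi(y)$, where $\chi$ is piecewise linear, equals $1$ on $[2\eta,1]$, and vanishes outside $(\eta,2)$. This is allowed because $u_r$ grows polynomially in $x$. For fixed $r$ the strip $\{\eta<y<2\eta\}$ contributes $O(\eta^{1-s})$. Letting $\eta\to0$ and using \eqref{gain} we obtain
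$$
\int_0^ry^{-s}I(y+r)\,dy\le C\int_0^2y^{1-s}I(y+r)\,dy .
$$
Therefore
$$
r^{1-s}I(r)\le C+C\int_r^1y^{1-s}I(y)\,dy,\qquad 0<r<1 .
$$
Gronwall's lemma gives $r^{1-s}I(r)\le C$, which implies \eqref{means}.\medskip

\noindent{\it Proof of \eqref{strip}.} By truncation we may take $u$ bounded. Let $v$ be the decreasing limit of the Poisson modifications of $u$ in a sequence of discs which increases to $\{y>2r\}$. Then $v$ is a supersolution in $\hp$ and is $p$-harmonic in $\{y>2r\}$. Moreover $0\le v\le u$, and $v=u$ in $\{y<2r\}$. By Proposition \ref{int},
$$\int_{(x-r,x+r)\times(r,2r)}u^s\le Cr^2\,v(x,3r)^s\qquad\mbox{for all }x .$$
We integrate over $|x|<1$ and apply \eqref{means} to $v(x,y+2r)$, which is either positive or identically zero. It follows that the left-hand side of \eqref{strip} is at most $Cv(0,1+2r)^s$. By the Harnack inequality this does not exceed $C\inf_{B_{1/4}(e_2)}v^s\le C\inf_{B_{1/4}(e_2)}u^s$.\hfill$\Box$

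\subsection{Proofs of Corollary \ref{mo} and Theorem \ref{pucci}}

\noindent{\it Proof of Corollary \ref{mo}.} We test $-\Delta_pu=\mu$ with $(d-\eta)^+$ and let $\eta\to0$. Since $k<s$, Theorem \ref{main} gives
$$\int_\Omega d\;\mathrm{d}\mu\le\int_\Omega|\nabla u|^{k}\le C\Big(\inf_\Omega\frac ud\Big)^{k}.$$

Let now $p>2$. The degree of $\Psi$ is still given by \eqref{defs}, see \cite{Aro}, \cite{LV}, but now $1<s<k$. Place $\Omega$ in $\hp$ with $0\in\partial\Omega$, and take $u=\min\{\Psi,r^{-\beta}\}$. Its Riesz measure is $|\nabla\Psi|^k$ times arc length on $\{\Psi=r^{-\beta}\}$. Hence $\int_\Omega d\,\mathrm{d}\mu\ge cr^{2-2k/s}\to\infty$ as $r\to0$, whereas $u\le\Psi$.\hfill$\Box$\bigskip

\noindent{\it Proof of Theorem \ref{pucci}.} Here constants depend on $F$ and $n$. Set $t_0=n/(\alpha+1)$. If $\alpha<n-1$ we take $u\equiv1$ and $t=1$. So let $\alpha>n-1$, that is, $t_0<1$. The idea is that a concave layer of width $\eta$ along the boundary costs only $O(\eta^2)$ in the degree of $\Phi$, and leaves room for many smaller poles.

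Let $\Mp$ be the maximal Pucci operator with the ellipticity constants of $F$, so that $F(X+Y)\le F(X)+\Mp(Y)$. By the Evans-Krylov estimates up to the boundary \cite{CC}, $\Phi\in C^2(\overline{\R^n_+}\setminus\{0\})$. By homogeneity and the Hopf lemma, $\nabla\Phi\ne0$ there. For small $\eta,\kappa>0$ let $\alpha'=(1-\kappa)\alpha$ and
$$
\tilde\Phi=\Phi+\kappa^2|x|^{-\alpha},\qquad G_1=\tilde\Phi^{1-\kappa},\qquad G_2=\eta^2|x|^{-\alpha'}\big(1-e^{-x_n/(\eta|x|)}\big).
$$
Both $G_1$ and $G_2$ are homogeneous of degree $-\alpha'$. On the unit half-sphere we have $\frac12\le\tilde\Phi^{-\kappa}\le2$ and
\begin{align*}
D^2G_1&=(1-\kappa)\tilde\Phi^{-\kappa}\big(D^2\tilde\Phi-\kappa\,\tilde\Phi^{-1}\nabla\tilde\Phi\otimes\nabla\tilde\Phi\big),\\
D^2G_2&=-e^{-x_n/\eta}\,\xi\otimes\xi+O(\eta e^{-x_n/\eta}+\eta^2),
\end{align*}
where $\xi=\nabla(x_n/|x|)$ and $|\xi|^2=1-x_n^2$. Hence, on the half-sphere,
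$$
F(D^2G_1)\le-c\kappa,\qquad \Mp(D^2G_1)\le C,\qquad \Mp(D^2G_2)\le-ce^{-x_n/\eta}+C\eta^2 .
$$
Put $G=G_1+A_1G_2$ and $\kappa=A_2\eta^2$, fixing first $A_1$ and then $A_2$ large. For all small $\eta$ we get
$$
F(D^2G)\le0\ \mbox{ in }\R^n_+,\qquad \Mp(D^2G)\le-|x|^{-\alpha'-2}\ \mbox{ in }\{0<x_n<\eta|x|\}.
$$
Let $\chi\in C_0^\infty(B_1)$ be nonnegative and equal to $1$ in $B_{1/2}$. On $\{\frac12\le|x|\le1\}$ the functions $G$ and $\nabla G$ are bounded uniformly in $\eta$. So for some $c_0>0$ independent of $\eta$, the function $v_0=c_0\chi G$ satisfies $F(D^2v_0)\le1$ in $\R^n_+$.

For each $i\ge2$ the shell $\{2^{-i}<|x|<2^{1-i}\}$ contains at least $c\eta^{1-n}$ disjoint half-balls of radius $r=\eta2^{-i}$ centered on $\{x_n=0\}$. In each of them $\Mp(D^2v_0)\le-T$, with $T=c\,2^{i(\alpha'+2)}$. Summing over all these half-balls,
$$
\sum r^n(Tr)^{t_0}\ge c\,\eta^{1+t_0}\sum_{i\ge2}2^{-it_0\alpha\kappa}\ge c\,\eta^{t_0-1}.
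$$
Since $t_0<1$, we can fix $\eta$ so that this exceeds $1$. Then we can choose finitely many of the half-balls $B^+_{r_j}(x^j)$, and $t<t_0$, with $\Theta:=\sum_j r_j^n(T_jr_j)^t>1$.

Define inductively
$$
v_{m+1}(x)=v_0(x)+\sum_jT_jr_j^2\,v_m\Big(\frac{x-x^j}{r_j}\Big).
$$
All $v_m$ are nonnegative and supported in $B_1$. By induction $F(D^2v_m)\le1$: outside the half-balls $v_{m+1}=v_0$, and in the $j$-th one $F(D^2v_{m+1})\le T_j+\Mp(D^2v_0)\le0$. Moreover $\int(v_{m+1}/x_n)^t\ge\Theta\int(v_m/x_n)^t$. The sequence increases, and $v_{m+1}=v_m$ where $x_n>(\max r_j)^m$. Its limit $v$ is therefore in $C^2(\R^n_+)$, with $F(D^2v)\le1$ and $\int_{B_1^+}(v/x_n)^t=\infty$. We take $u=v+Ax_n(2-x_n)$ with $A$ large.\hfill$\Box$

\section{Appendix}

We state the known results used above, and indicate how the particular forms we need follow from the literature. As before, $n=2$ and $k=p-1\in(0,1)$.

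The complex gradient of a $p$-harmonic function $u$ is quasiregular \cite{M}. Consequently $u\in C^1\cap W^{2,2}_{\rm loc}$, the critical points of a nonconstant $u$ are isolated, $u$ is analytic away from them, and
\begin{equation}\label{cacc}
\int_{B_r}|D^2u|^2\le\frac{C(p)}{r^2}\int_{B_{2r}}|\nabla u|^2 .
\end{equation}
The comparison principle, the Harnack inequality and the Poisson modification are in \cite[Chapters 3, 6, 7]{HKM}. It is also shown there that bounded supersolutions agree a.e.\ with $p$-superharmonic functions and conversely, and that a bounded monotone limit of supersolutions is a supersolution.

\begin{prop}\label{int} Let $u$ be a bounded solution of \eqref{first}, $B_{4r}\subset\Omega$, and $\Lambda=\|f\|_{L^q}^{1/k}$. For $0<\gamma<2k/(1-k)$ and $0<t<2k$,
$$
\Big(\frac1{r^2}\int_{B_{2r}}u^\gamma\Big)^{1/\gamma}+r\Big(\frac1{r^2}\int_{B_r}|\nabla u|^t\Big)^{1/t}\le C\Big(\inf_{B_r}u+r^{1+(1-2/q)/k}\Lambda\Big),
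$$
where $C=C(p,q,\gamma,t)$.
\end{prop}

\noindent{\it Proof.} By scaling we take $r=1$. The bound for $u$ is the interior weak Harnack inequality \cite{T}, \cite[Chapter 3]{MZ}. For the gradient let $\bar u=u+\Lambda$, with $\Lambda>0$ arbitrary if $f=0$. We test with $\chi^p\bar u^{m-k}$, where $0<m<k$ and $\chi$ is a cut-off function. This gives
$$\int_{B_1}\bar u^{m-p}|\nabla u|^p\le C\|\bar u^m\|_{L^{q'}(B_2)}\le C(\inf_{B_1}\bar u)^m,$$
since $mq'<2k$. By the H\"older inequality it remains to bound the integral of $\bar u^{t(p-m)/(p-t)}$. For $t<2k$ and $m$ close to $k$ this exponent is below $2k/(1-k)$.\hfill$\Box$

\begin{prop}\label{comp} Let $0\le u_j\le l$ satisfy $-\Delta_pu_j\ge-f_j$ in domains which eventually contain each compact subset of $\hp$, and let $\|f_j\|_{L^q}\to0$. Then a subsequence converges a.e.\ to a $p$-superharmonic function in $\hp$.
\end{prop}

\noindent{\it Proof.} Testing with $(l-u_j)\chi^p$ shows that $u_j$ is bounded in $W^{1,p}_{\rm loc}$. Hence the nonnegative measures $f_j-\Delta_pu_j$ are locally bounded. By \cite[Theorem 2.1]{BoM}, $u_j$ and $\nabla u_j$ converge a.e.\ along a subsequence, and we can pass to the limit in the weak inequality.\hfill$\Box$\medskip

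The last statement is the inhomogeneous Hopf lemma, cf.\ \cite{BM}.

\begin{prop}\label{hopf} Let $\Omega$ satisfy the interior disc condition with radius $3r_0$, and let $u$ be a bounded solution of \eqref{first}. Then
$$\inf_{\{d>r_0/2\}}u\le C\Big(\inf_\Omega\frac ud+\|f\|_{L^q(\Omega)}^{1/k}\Big).$$
\end{prop}

\noindent{\it Proof.} We may normalize the left-hand side to be $1$, and assume that $\|f\|_{L^q}$ is as small as we wish. Let $B_{2r_0}(z_0)\subset\Omega$ touch $\partial\Omega$. Solve $-\Delta_pv=-f$ in the annulus $\{r_0<|z-z_0|<2r_0\}$, with $v=1$ on the inner circle and $v=0$ on the outer one. Since $q>2$, $f$ is the divergence of a H\"older continuous field. By \cite{Lie}, $v$ is therefore bounded in a space $C^{1,\kappa}$ up to the boundary. So $v$ tends in $C^1$ to the radial solution as $\|f\|_{L^q}\to0$, and $v\ge c(2r_0-|z-z_0|)$ for small $\|f\|_{L^q}$. By comparison $u\ge v$. Varying the disc we obtain $u\ge cd$ in $\Omega$.\hfill$\Box$

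\end{document}
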